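\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\title[Finiteness of $2$-reflective lattices]
{K3 surfaces with interesting groups of automorphisms:
a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~V. Nikulin (1997) proved that in each rank $\ge 3$ only finitely many
hyperbolic lattices are $2$-reflective of hyperbolic type. We give a short
proof which treats all ranks, and the elliptic, parabolic and hyperbolic
types, at once. It replaces the study of narrow parts of polyhedra by one
Euclidean estimate: every point of a suitable extremal wall of the
fundamental chamber is close to the mirror of another wall. The same argument
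leads to the finiteness theorem for reflective lattices over totally real
fields.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of \cite{N5}: the set of
$2$-reflective hyperbolic lattices of hyperbolic type and of fixed rank
$n\ge3$ is finite. For the elliptic and parabolic types see \cite{N1},
\cite{N2} and \cite{N3}. Our proof covers these types too.

The proof in \cite{N5} has five cases, two for $n\ge4$ and three for $n=3$.
It uses the narrow part lemma for polygons of finite area from \cite{N1}, the
structure of infinite polyhedra in orthogonal cylinders from \cite{N4}, and a
second narrow part lemma for infinite polygons. That method is developed
further in \cite{N6}. The later accounts \cite{N7} and \cite{GMMRS} rest on
the same proof, and we know of no other. (The different methods of
\cite{ABSW} and \cite{FH} concern reflection groups of finite covolume, that
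is, the elliptic type.)

The proof below has no cases and uses none of these three tools. Besides
classical facts about reflection groups and arithmetic groups, it needs only
the theorem of Pythagoras (Lemma 3) and an extreme point of a convex set.

We keep two ideas of Nikulin: to look for a basis of roots with bounded Gram
matrix, and to start from an extremal wall. The preparatory Lemma 2 is known
in substance. Its first part is the ``arithmetic type'' property of
\cite[Sect.~1.4]{N3}, compare \cite{K}; for the finiteness of orbits in its
second part compare \cite{St}. Points equidistant from several walls occur,
through angle bisectors, in \cite{A} and \cite{B}, and the use of an extreme
point is Voronoi's device for perfect forms \cite{Vo}. What appears to be new
is Lemma 3 and its combination with that device.

Section 1 contains the whole proof. Section 2 extends it to number fields,
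and Section 3 gives two examples.

\section{Automorphism groups of K3 surfaces and $2$-reflective lattices}

We begin with notation. Let $S$ be a hyperbolic lattice, that is, an integral
lattice of signature $(1,n-1)$, and let $n\ge3$. Let $V^+$ be one of the two
components of $\{y\in S\otimes\R\mid y^2>0\}$, let $\La=V^+/\R_{++}$ be the
hyperbolic space, and let $O^+(S)$ be the group of isometries of $S$ which
preserve $V^+$. The reflections in the vectors of $S$ with square $-2$
generate a normal subgroup $W$ of $O^+(S)$. Let $\M\subset\La$ be a
fundamental chamber for $W$, and let $A(\M)$ be its stabilizer in $O^+(S)$.

We write $P$ for the set of normal vectors $\delta$ to the walls of $\M$,
\emph{normalized by $\delta^2=-1$}, with signs such that $\M$ is given by the
inequalities $(y,\delta)\ge0$. Thus $\sqrt2\,\delta\in S$ for $\delta\in P$.

We use the following classical facts, which hold for every $S$.

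\begin{itemize}
\item[(F1)] The mirrors of $W$ form a locally finite family and do not meet
the interior of $\M$. The reflections in $P$ are Coxeter generators of $W$,
so no proper subset of them generates $W$. One has $O^+(S)=W\rtimes A(\M)$.
See \cite{V}.
\item[(F2)] The group $O^+(S)$ is finitely generated, discrete, and of finite
covolume in $\La$ \cite{BH}. As for any discrete group of finite covolume,
its limit set is the whole sphere at infinity, and each of its orbits on that
sphere is dense \cite[Ch.~12]{R}.
\end{itemize}

The number $|(y,\delta)|/\sqrt{y^2}$ is the hyperbolic sine of the distance
from $\R_{++}y$ to the mirror of $\delta$. So by local finiteness, for a
constant $c$ and a compact subset of $V^+$, only finitely many $\delta\in P$
satisfy $|(y,\delta)|\le c$ at some point $y$ of this subset.

\begin{definition}[{\cite[Definitions 1 and 2]{N5}}]
The lattice $S$ is \emph{$2$-reflective} if some subgroup of finite index in
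$A(\M)$ preserves a non-zero sublattice and acts on it through a finite
group. It is \emph{$2$-reflective of hyperbolic type}, in the wider sense of
\cite[Definition 2]{N5}, if some subgroup of finite index in $A(\M)$
preserves a non-zero negative definite subspace of $S\otimes\R$.
\end{definition}

Since the orthogonal group of a definite space is compact, each of these
conditions implies
\begin{equation}\tag{B}
\text{some non-zero $x_0\in S\otimes\R$ has a bounded $A(\M)$-orbit.}
\end{equation}
Therefore the next statement contains \cite[Theorem 1]{N5}.

\begin{theorem}
For each $n\ge3$ there are, up to isomorphism, only finitely many hyperbolic
lattices of rank $n$ which satisfy {\rm(B)}.
\end{theorem}

If $S$ is the Picard lattice of a complex projective K3 surface $X$, then
$n\le20$, the nef cone gives $\M$, and the image of $\operatorname{Aut}(X)$
has finite index in $A(\M)$ \cite{PS}. So only finitely many Picard lattices
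of rank $\ge3$ occur for the surfaces $X$ such that $\operatorname{Aut}(X)$
acts through a finite group on a non-zero invariant sublattice.

\begin{proof}[Proof of Theorem 1]
It suffices to prove the following.

\begin{lemma}
If $S$ satisfies {\rm(B)}, then $P$ contains a basis
$\delta_1,\dots,\delta_n$ of $S\otimes\R$ with $|(\delta_i,\delta_j)|\le19$
for all $i,j$.
\end{lemma}

Indeed, the vectors $\sqrt2\,\delta_i$ then generate a sublattice
$L\subset S$ whose Gram matrix has integer entries of modulus at most $38$.
There are finitely many such $L$, and for each of them finitely many $S$ with
$L\subset S\subset L^*$.
\end{proof}

We now assume (B) and prove Lemma 1. First we choose $\delta_1$.

\begin{lemma}
{\rm(a)} The cone
$N=\{y\in S\otimes\R\mid (y,\delta)\ge0\text{ for all }\delta\in P\}$
is contained in $\overline{V^+}$.

{\rm(b)} There are $x\in S\otimes\R$ and $\delta_1\in P$ such that
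$(x,\delta_1)>0$ and $|(x,\delta)|\le(x,\delta_1)$ for all $\delta\in P$.
\end{lemma}

\begin{proof}
(a) For $q\in V^+$ the numbers $(x_0,gq)=(g^{-1}x_0,q)$, $g\in A(\M)$, are
bounded, so the limit set of $A(\M)$ lies in $x_0^\perp$. By (F2),
$A(\M)\ne O^+(S)$. Hence mirrors exist. Their points at infinity form a
non-empty $O^+(S)$-invariant set, which is dense in the sphere by (F2).

Suppose that $N$ has a point outside $\overline{V^+}$. Join it to an interior
point of $N\cap V^+$. The segment crosses $\partial V^+$ at an interior point
of $N$, which is non-zero because $P\ne\emptyset$. Mirrors pass arbitrarily
close to this point, so one of them meets the interior of $\M$. This
contradicts (F1).

(b) By (F1) and (F2), the group $O^+(S)$ is generated by $A(\M)$ and the
reflections in some finite set $P_0\subset P$. The reflections in $A(\M)P_0$
generate a subgroup $W'\subset W$ normalized by $A(\M)$. Then
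$O^+(S)=W'A(\M)$, so $W'=W$ and $A(\M)P_0=P$ by (F1). Thus $A(\M)$ has
finitely many orbits on $P$.

Let $Y$ be the closure of $A(\M)\{x_0,-x_0\}$; it is compact. The function
$\delta\mapsto\max_{x\in Y}(x,\delta)$ is constant on orbits. Hence
$(x,\delta)$ attains its maximum on $Y\times P$, at a pair $(x,\delta_1)$.
The inequality follows since $Y=-Y$. The maximum is positive, because
otherwise $N$ would contain the line $\R x_0$, contrary to (a).
\end{proof}

The next lemma is the main step. Seen from a point $q$ of the wall $\delta_1$,
distant walls cut off small caps from the sphere at infinity. By Lemma 2(b)
these caps lie along a thin band, while by Lemma 2(a) they must fill a
hemisphere. So the other walls cannot all be distant.

\begin{lemma}
Let $q\in V^+$, $q^2=1$ and $(q,\delta_1)=0$. If $(q,\delta)\ge h>0$ for all
$\delta\in P\setminus\{\delta_1\}$, then $h\le3$.
\end{lemma}

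\begin{proof}
The space $E=q^\perp$ with the product $a\cdot b=-(a,b)$ is Euclidean of
dimension $n-1\ge2$, and $\delta_1$ is a unit vector in it. Write
\[
x=tq+u,\qquad \delta=h_\delta\,(q+w_\delta)\quad(\delta\ne\delta_1),
\]
where $u,w_\delta\in E$ and $h_\delta=(q,\delta)\ge h$. Since
$(u,\delta_1)=(x,\delta_1)>0$, we may multiply $x$ by a positive number so
that $|u|=1$. Then $|(x,\delta)|\le(u,\delta_1)\le1$. Together with
$\delta^2=-1$ this gives
\begin{equation}\label{band}
|w_\delta|^2=1+1/h_\delta^2,\qquad |t-u\cdot w_\delta|\le 1/h_\delta .
\end{equation}
Let $Z$ be the closure of the set of all $w_\delta$. It is compact, and its
points satisfy $|w|^2\le1+1/h^2$ and $|t-u\cdot w|\le1/h$.

Let $e\in E$ be a unit vector with $(e,\delta_1)\ge0$. For each $\lambda>1$
the vector $q+\lambda e$ has negative square. By Lemma 2(a) it has negative
product with some $\delta\in P$, necessarily different from $\delta_1$. This
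means that $e\cdot w_\delta>1/\lambda$. Letting $\lambda\to1$, we get
\begin{equation}\label{cover}
e\cdot w\ge1\quad\text{for some }w\in Z .
\end{equation}

Apply \eqref{cover} to $e=u$. It gives $t\ge1-1/h$. Now apply it to a unit
vector $e$ orthogonal to $u$, with its sign chosen so that
$(e,\delta_1)\ge0$. For the resulting $w$ we have
$(u\cdot w)^2\le|w|^2-(e\cdot w)^2\le1/h^2$, and so $|t|\le2/h$. Therefore
$1-1/h\le2/h$.
\end{proof}

\begin{proof}[Proof of Lemma 1]
Consider the closed convex set
\[
F=\{y\in S\otimes\R\mid (y,\delta_1)=0,\ \
(y,\delta)\ge1\text{ for all }\delta\in P\setminus\{\delta_1\}\}.
\]
By local finiteness, $F$ contains a large multiple of any vector of $V^+$
which represents a relatively interior point of the wall $\delta_1$. By Lemma
2(a), $F\subset\overline{V^+}$. For $y\in F\cap V^+$, Lemma 3 with
$h=1/\sqrt{y^2}$ and $q=hy$ gives $y^2\ge1/9$. Since $F$ is connected,
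$y^2\ge1/9$ on all of $F$.

The set $F$ contains no line, so it has an extreme point $y$. We claim that
$\delta_1$ and the vectors $\delta\in P$ with $(y,\delta)=1$ span
$S\otimes\R$. Otherwise some $z\ne0$ is orthogonal to all of them. Since
$y\in V^+$, all but finitely many of the inequalities defining $F$ hold on a
whole neighbourhood of $y$. Hence $y\pm\varepsilon z\in F$ for small
$\varepsilon$, which is impossible for an extreme point.

So there is a basis $\delta_1,\dots,\delta_n$ in $P$ with $(y,\delta_i)=1$
for $i\ge2$. Put $h=1/\sqrt{y^2}\le3$ and $q=hy$. Each $\delta_i$ has the
form $h_iq+b_i$ with $h_i\in\{0,h\}$, $b_i\in q^\perp$ and $|b_i|^2=1+h_i^2$.
Consequently
\begin{equation}\label{gram}
|(\delta_i,\delta_j)|\le h_ih_j+|b_i|\,|b_j|\le 2h^2+1\le19 .
\end{equation}
This proves Lemma 1, and with it Theorem 1.
\end{proof}

\begin{remark}
The size of the constant plays no role in Theorem 1. In our normalization,
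\cite[Lemma 1]{N5} has the smaller upper bound $5+2\sqrt5$ in place of $19$.
It can be recovered as follows. Put $\kappa=\sqrt5-2$ and $m=(x,\delta_1)$.

Suppose that $x^2\le-\kappa m^2$. Replace $F$ by the set of all $y$ with
$(y,\delta)\ge1$ for every $\delta\in P$. For such $y$ both vectors
$y\pm x/m$ lie in $N$. Adding their squares, we get $y^2\ge\kappa$. An
extreme point now gives a basis with products at most $2/\kappa+1=5+2\sqrt5$.

Otherwise keep the basis found above and the normalization $|u|=1$. Then
$t^2=1+x^2>1-\kappa$, and $s=h|t|\le2$. The products with $\delta_1$ are at
most $\sqrt{10}$. If $s\le1$, then $2h^2+1<5$. If $s>1$, then by \eqref{band}
the numbers $u\cdot b_i$, $i\ge2$, have the same sign and modulus at least
$s-1$. So for $i,j\ge2$
\[
(\delta_i,\delta_j)\le2h^2+1-2(s-1)^2\le\frac{2s^2}{1-\kappa}+1-2(s-1)^2 .
\]
The right side increases with $s$ and equals $5+2\sqrt5$ at $s=2$.
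\end{remark}

\section{Reflective lattices over totally real fields}

Let $\K\subset\R$ be a totally real field of degree $d$ with ring of integers
$\mathbb O$. A hyperbolic lattice over $\K$ is a projective $\mathbb O$-module
$S$ of rank $n$ with an $\mathbb O$-valued symmetric bilinear form which has
signature $(1,n-1)$ at the given embedding and is negative definite at the
others. Now let $W$ be generated by \emph{all} reflections in $O^+(S)$, and
define $\M$, $P$ and $A(\M)$ as before. We call $S$ \emph{reflective} if (B)
holds. This includes the three types of \cite[Sect.~2]{N5}.

For $n\ge3$, the facts (F1) and (F2) remain true, with the same references.
Lemmas 1--3 used nothing else about $S$, so they remain true as well. We
deduce the following theorem. It is stated in \cite{N5} with an indication of
proof; see also \cite[Theorem 8.4.1.1]{N6}.

\begin{theorem}
{\rm i)} For each $d$, only finitely many fields $\K$ of degree $d$ admit a
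reflective hyperbolic lattice of rank $\ge3$.

{\rm ii)} For each $\K$ and each $n\ge3$, there are only finitely many
reflective hyperbolic lattices of rank $n$ over $\K$, up to isomorphism and
multiplication of the form by elements of $\K^*$.
\end{theorem}

The passage from Gram matrices to fields and lattices is the usual one,
compare \cite{N1} and \cite{N2}. We include it for completeness.

\begin{proof}[Proof of {\rm i)}]
Any $\delta,\delta'\in P$ are real multiples of vectors $\alpha,\alpha'\in S$.
The number $4(\delta,\delta')^2=4(\alpha,\alpha')^2/(\alpha^2\alpha'^2)$ is
the trace of the endomorphism $(1-s_\delta)(1-s_{\delta'})$ of $S$, where
$s_\delta$ is the reflection in $\delta$. So it lies in $\mathbb O$. Its
images under the other embeddings lie in $[0,4]$. There are finitely many
algebraic integers of bounded degree with bounded conjugates. Hence
\begin{equation}\label{finite}
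\parbox{0.8\textwidth}{the products $(\delta,\delta')$ of modulus at most $C$
lie in a finite set of real algebraic numbers which depends only on $d$ and
$C$.}
\end{equation}

Take the basis of Lemma 1, with corresponding $\alpha_i\in S$. By
\eqref{finite}, the number
\[
\det\bigl((\delta_i,\delta_j)\bigr)
=\det\bigl((\alpha_i,\alpha_j)\bigr)\big/\textstyle\prod_i(-\alpha_i^2)\in\K
\]
lies in a number field $\mathbb F_d\subset\R$ which depends only on $d$. It
has sign $(-1)^{n-1}$ at the given embedding of $\K$ and sign $(-1)^n$ at all
others, so it generates $\K$. Thus $\K$ is one of the finitely many subfields
of $\mathbb F_d$.
\end{proof}

For ii) we need a \emph{connected} set of roots, that is, one which is not a
union of two non-empty mutually orthogonal parts.

\begin{lemma}
The basis constructed in Lemma 1 lies in a connected set $\Delta\subset P$ of
at most $n+2^n$ vectors whose products are bounded in terms of $d$ and $n$.
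\end{lemma}

\begin{proof}
By \eqref{finite} we may fix the Gram matrix of the basis. This identifies
$S\otimes\R$ with a fixed space, and it fixes $y$, $q$, $h$ and $E=q^\perp$.
We use the notation of the proof of Lemma 3.

Suppose that the basis splits into two non-empty orthogonal parts. They span
a hyperbolic subspace $T$ and its complement $T^\perp$. We shall find
$\delta\in P$ outside $T\cup T^\perp$ with $h_\delta$ bounded in terms of the
Gram matrix. Adding one such $\delta$ for each splitting makes the set
connected, and the products are then bounded as in \eqref{gram}.

By \eqref{band}, every $\delta\in P$ is positive on the open cone
\[
D=\R_{++}\{q+z\mid z\in E,\ \ |z|^2<(1+h^{-2})^{-1},\ \ (z,\delta_1)>0\}
\subset V^+ .
\]
Let $D'$ be the union of the images of $D$ under the linear maps which are
the identity on $T$ and a positive scalar on $T^\perp$. Every
$\delta\in P\cap(T\cup T^\perp)$ is positive on $D'$. The open cone $D'$
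contains non-zero vectors of $\partial V^+$. So the unit vectors $e\in E$
with $q+e\in D'$ form a non-empty open subset $\Omega$ of the sphere. Since
$\dim E\ge2$, the convex hull of $\Omega$ contains a closed ball of some
radius $\eta>0$, which depends only on the Gram matrix and the splitting.
Hence some $e\in\Omega$ has $|t-u\cdot e|\ge\eta$.

As $\delta_1\in T\cup T^\perp$, we have $(e,\delta_1)>0$. So \eqref{cover}
gives $w\in Z$ with $e\cdot w\ge1$. If $w$ were a limit of vectors $w_\delta$
with $h_\delta\to\infty$, then \eqref{band} would give $|w|=1$ and
$u\cdot w=t$. Then $w=e$, contrary to the choice of $e$. By local finiteness,
therefore, $w=w_\delta$ for some $\delta$. We have $(q+e,\delta)\le0$, so
$\delta\notin T\cup T^\perp$. Finally, $|w-e|^2\le|w|^2-1=1/h_\delta^2$, and
\eqref{band} gives $\eta\le|t-u\cdot e|\le2/h_\delta$.
\end{proof}

\begin{proof}[Proof of {\rm ii)}]
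By Lemma 4 and \eqref{finite} we may fix the Gram matrix of
$\Delta=\{\delta_1,\dots,\delta_r\}$. Join $i$ and $j$ when
$(\delta_i,\delta_j)\ne0$, and fix a spanning tree with root $1$. Choose
non-zero $\alpha_i\in S\otimes_{\mathbb O}\K$ proportional to $\delta_i$, and
put $a_{ij}=2(\alpha_i,\alpha_j)/\alpha_i^2$. Rescale the $\alpha_j$ one
after another so that $a_{ij}=1$ whenever $j$ is a child of $i$. Then all
ratios $(\alpha_i,\alpha_j)/\alpha_1^2$ are determined. Thus the space
$S\otimes_{\mathbb O}\K$, the vectors $\alpha_i$, and the form up to a factor
in $\K^*$ are fixed.

Consider the fractional ideals $I_i=\{\lambda\in\K\mid\lambda\alpha_i\in S\}$.
Multiplying all $\alpha_i$ by one element of $\K^*$, we may assume that $I_1$
lies in a fixed finite set of representatives of the ideal classes. The
reflections preserve $S$, so
\[
\sum_i I_i\alpha_i\ \subset\ S\ \subset\
\{z\in S\otimes_{\mathbb O}\K\mid 2(z,\alpha_i)/\alpha_i^2\in I_i
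\text{ for all }i\}.
\]
In particular, $a_{ji}I_i\subset I_j\subset a_{ij}^{-1}I_i$ along each edge
of the tree, which leaves finitely many possibilities for the ideals. For
each of them, $S$ lies between two fixed $\mathbb O$-lattices of rank $n$.
\end{proof}

\section{Two examples}

\subsection{A lattice of hyperbolic type}
Let $S=U(11)\oplus\langle-2\rangle$, so that $(a,b,c)^2=22ab-2c^2$. By the
calculation in \cite[Sect.~3.3]{N5}, the group $A(\M)$ fixes $x=(2,2,-7)$,
and $\sqrt2\,P$ is the union of the orbits of
\[
(0,0,1),\quad(1,0,-1),\quad(3,3,-10),\quad(8,6,-23).
\]
Their products with $x$ are $14$, $8$, $-8$ and $-14$. So we may take
$\sqrt2\,\delta_1=(0,0,1)$. A multiple of $(1,1,0)$ is an extreme point of
$F$, with $h=\sqrt{11}/2$. It is equidistant from the mirrors of $(1,0,-1)$
and $(0,1,-1)$, and the three roots have the Gram matrix
\[
\begin{pmatrix}-2&2&2\\2&-2&9\\2&9&-2\end{pmatrix}.
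\]

\subsection{Rank two}
For the lattices $\left(\begin{smallmatrix}-2&k\\k&-2\end{smallmatrix}\right)$,
$k\ge3$, the chamber $\M$ is a segment and $A(\M)$ is finite. So Theorem 1
fails for $n=2$. The proof of Lemma 3 shows why: the space $E$ is then a line,
and it contains no unit vector orthogonal to $u$.

\end{document}
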